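\documentclass[conference,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\SL}{\mathsf{S}_{\mathrm{L}}}
\newcommand{\SV}{\mathsf{S}_{\mathrm{VL}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title{Nonlinear Coded Cooperative Data Exchange\\ for a Secret Key}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $n$ clients, each holding some independent messages from a field with $p^k$ elements, must agree on perfectly secret keys using few public transmissions. Courtade and Halford found the minimum for linear protocols, left the general case open, and conjectured that vector-linear protocols are suboptimal.

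We determine the minimum over all protocols, for every network, every number of keys and every $p$, once $k$ exceeds a threshold that depends on the network. The minimum is then periodic in $k$, and vector-linear protocols attain it. For each fixed $k$, on the other hand, we prove the conjecture by means of a lattice protocol in large characteristic. For a single key, we show that nonlinear protocols improve on linear ones by a factor of at most $\lceil\log_2 n\rceil-1$, which is attained when $n$ is a power of two. Finally, we show that the unrestricted minimum is \textsf{NP}-hard to compute, but can be approximated within a constant factor over large fields.
\end{abstract}

\section{Introduction}
This paper concerns one-shot secret key (SK) generation in the cooperative data exchange model. We ask how many public transmissions are needed when the clients may use arbitrary encoding functions, and both agreement and secrecy must be perfect.

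Csisz\'ar and Narayan \cite{CN} related multiterminal SK capacity to communication for omniscience. The one-shot omniscience problem, known as coded cooperative data exchange, was posed in \cite{ESS}, and linear codes solve it optimally \cite{CW}. Courtade and Halford \cite{CH} asked instead for the fewest transmissions that generate $\tau$ keys. They characterized the answer for linear protocols by hypergraph connectivity, and proved that it is \textsf{NP}-hard to compute. They also gave networks in which splitting the messages halves the number of transmissions. They conjectured that even such vector-linear protocols are suboptimal, and left the characterization for nonlinear protocols open.

Later one-shot work kept the linearity assumption. Chan, Kashyap, Vippathalla and Zhou \cite{CKVZ} treated finite linear sources under linear discussion. The perfect keys constructed in \cite{Chan11,MCS} also come from linear schemes, at a block length chosen by the designer.

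The closest result for unrestricted protocols is asymptotic. Mukherjee \emph{et al.}\ \cite{MCKZ} bounded the discussion rate by a linear program in which a fraction of each message is discarded, and Chan \cite{Chan19} proved that this strategy minimizes the total rate. His converse also provides an outer bound for individual rates. A rate characterization does not determine the one-shot optimum, however long the messages are. For the seven-client network of \cite{CH}, the rate calculation allows a single transmission. We will see that two are needed over $\F_{p^k}$ for every odd $k$. Rasala Lehman and Lehman \cite{LL} found a similar dependence on perfect powers in specially constructed network coding instances.

\subsection*{Our Contributions}
Our main result, Theorem \ref{thm:main}, removes the linearity assumption from the characterization in \cite{CH} for all fields $\F_{p^k}$ with $k$ large. The new ingredient is an arithmetic converse: tight entropy inequalities yield identities between rational numbers, and we take their $p$-adic valuations.

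For a single key and all large fields, including prime fields, Theorem \ref{thm:large} places the optimum between two roundings of the same rate vectors. Its upper bound comes from a nonlinear protocol. We use it to prove the conjecture of \cite{CH}, to find the largest possible gain over linear protocols (Theorem \ref{thm:gain}), and to approximate the optimum, which we also show to be \textsf{NP}-hard (Theorem \ref{thm:complexity}). When $k$ is small and the two roundings differ, we do not determine the optimum in general.

Section \ref{sec:model} describes the model. Section \ref{sec:long} proves the main result, Section \ref{sec:single} treats a single key over an arbitrary large field, and Section \ref{sec:end} concludes.

\section{System Model and Preliminaries}\label{sec:model}
We write $[m]=\{1,\dots,m\}$ and $x(\cA)=\sum_{e\in\cA}x_e$. The affine hull of a set $\cQ$ is $\aff\cQ$. Throughout, $\F$ is a field with $q=p^k$ elements, where $p$ is prime, and entropies are taken to base $q$.

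\subsection{System Model}
We use the model of \cite{CH}, including its convention that $q>n$. There are $n\ge2$ clients and $m$ independent messages $X_1,\dots,X_m$, each uniform on $\F$. Client $j$ holds $X_{\cI_j}=(X_e:e\in\cI_j)$. The family $\{\cI_j\}$ is the \emph{network}. For $\cB\subseteq[n]$ we put $\cI_\cB=\bigcup_{j\in\cB}\cI_j$, and we assume that $\cI_{[n]}=[m]$.

\subsection{Transmission Protocols for Secret Keys}
A protocol has a fixed sequence of speakers $s_1,\dots,s_t$. In round $i$, client $s_i$ broadcasts a symbol $T_i\in\F$, which is a function of its messages and of $T_{<i}=(T_1,\dots,T_{i-1})$. Let $\bT=(T_1,\dots,T_t)$. The protocol \emph{generates $\tau$ keys} if there is a random variable $K$, uniform on $\F^\tau$ and independent of $\bT$, that is a function of $(X_{\cI_j},\bT)$ for every $j$. Here $\tau$ is a positive integer.

A protocol is \emph{linear} if each transmission is an $\F$-linear function of the speaker's messages. It is \emph{vector-linear} if each transmission is an $\F_p$-linear function of them, so that messages may be split over any subfield. Let $\sS^{(\tau)}\le\SV^{(\tau)}\le\SL^{(\tau)}$ be the least number of transmissions with which arbitrary, vector-linear and linear protocols generate $\tau$ keys. We omit the superscript when $\tau=1$. A minimum over the empty set is $\infty$.

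For a partition $\mathscr P$ of $[n]$, let $\pi(e;\mathscr P)$ be the number of parts $\cB$ with $e\in\cI_\cB$. Let $\varrho_\tau$ be the least size of a set $\mathcal E\subseteq[m]$ such that
\begin{equation}\label{eq:part}
\sum_{e\in\mathcal E}\big(\pi(e;\mathscr P)-1\big)\ge\tau(|\mathscr P|-1)\quad\text{for every partition }\mathscr P.
\end{equation}
For $\tau=1$, this says that the messages in $\mathcal E$, viewed as hyperedges, connect all clients.

\begin{theorem}[{\cite[Theorems 9 and 11]{CH}}]\label{thm:CH}
For every network, $\SL^{(\tau)}=\varrho_\tau-\tau$.
\end{theorem}

\subsection{Budgets and Their Polytopes}
A \emph{budget} is a vector $a\in\Z_{\ge0}^n$. It \emph{suffices} over $\F$ if some protocol generates $\tau$ keys with at most $a_j$ transmissions by each client $j$. Let $\cR_\tau$ be the set of $(x,r)\in\mathbb R_{\ge0}^m\times\mathbb R_{\ge0}^n$ that satisfy
\begin{align}
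x(\cI_\cB)&\ge r(\cB)+\tau\quad\text{for all nonempty }\cB\subseteq[n],\label{eq:cut}\\
x([m])&=r([n])+\tau.\label{eq:total}
\end{align}
These are the constraints of \cite[Corollary 2]{Chan19}, rearranged. One should think of $x_e$ as the fraction of message $e$ that is used, and of $r_j$ as the amount sent by client $j$. Define the polytope
\[
\cQ(a)=\{(x,r)\in\cR_\tau: x_e\le1\text{ for all }e,\ r_j\le a_j\text{ for all }j\}.
\]
If $\cQ(a)\ne\emptyset$, its \emph{index} $\nu(a)$ is the least positive integer $h$ for which $h\cdot\aff\cQ(a)$ contains an integer point. The following property of rational polytopes is standard.

\begin{lemma}\label{lem:index}
Let $\cQ(a)\neq\emptyset$ and let $h$ be a positive integer. Then $h\cdot\aff\cQ(a)$ contains an integer point if and only if $\nu(a)\mid h$. For all sufficiently large such $h$, so does $h\cQ(a)$.
\end{lemma}
\begin{proof}
Write $\aff\cQ(a)=\{y:My=f\}$ with $M$ and $f$ integral. The integers $h$ with $hf\in M\Z^{m+n}$ form a subgroup of $\Z$, which is nonzero because $\cQ(a)$ has a rational point. This proves the first claim.

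For such $h$, the integer solutions of $My=hf$ form a translate of a fixed lattice that spans $\ker M$. Fix $y_0$ in the relative interior of $\cQ(a)$. Some integer solution $y$ lies within a distance of $hy_0$ that is bounded independently of $h$. Hence $y/h\in\cQ(a)$ when $h$ is large.
\end{proof}

\section{Generating Secret Keys from Long Messages}\label{sec:long}
In this section the characteristic $p$ is arbitrary and the degree $k$ is large. This includes packets of $k$ bits. Let $\mathsf N_k^{(\tau)}$ be the value of the following program in the integer variables $a_j,b_j,z_e$:
\begin{align}
\mathsf{minimize:}&\quad a([n])\label{eq:ILP}\\
\mathsf{subject~to:}&\quad z(\cI_\cB)\ge b(\cB)+k\tau\quad\text{for all nonempty }\cB\subseteq[n],\notag\\
&\quad z([m])=b([n])+k\tau,\notag\\
&\quad 0\le z_e\le k,\quad 0\le b_j\le ka_j\quad\text{for all }e,j.\notag
\end{align}
The constraints say that $(z,b)$ is an integer point of $k\cQ(a)$.

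\begin{theorem}\label{thm:main}
For every network and every $\tau$ there is a $k_0$ such that, for all primes $p$ and all $k\ge k_0$,
\[
\sS^{(\tau)}=\SV^{(\tau)}=\mathsf N_k^{(\tau)}=\min\big\{a([n]):\cQ(a)\ne\emptyset,\ \nu(a)\mid k\big\}.
\]
In this range $\sS^{(\tau)}$ is independent of $p$ and periodic in $k$. The last expression is a lower bound on $\sS^{(\tau)}$ over every field.
\end{theorem}

Example \ref{ex:period} below shows that every period occurs. Theorem \ref{thm:gain} shows that $k_0$ cannot be chosen independently of the network.

\subsection{Proof of Theorem \ref{thm:main}: Converse}
\begin{lemma}\label{lem:converse}
If a budget $a$ suffices over $\F_{p^k}$, then $\cQ(a)\neq\emptyset$ and $\nu(a)\mid k$.
\end{lemma}
The first conclusion is a one-shot, per-client form of the converse in \cite{Chan19}. We prove it directly because the second conclusion rests on its cases of equality.

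\begin{proof}
Fix a protocol that meets the budget, and let $W=(K,\bT)$. Write $X_{<e}=(X_1,\dots,X_{e-1})$, and let $X_{\cA,<e}$ consist of those entries with indices in $\cA$. Define
\[
x_e=1-H(X_e\mid W,X_{<e}),\qquad r_j=\sum_{i:s_i=j}H(T_i\mid T_{<i}).
\]
Then $0\le x_e\le1$ and $0\le r_j\le a_j$. Since $W$ is a function of the messages, $x([m])=H(W)=\tau+r([n])$. For nonempty $\cB\subseteq[n]$ and $\cA=\cI_\cB$, we have
\begin{align}
x(\cA)&\ge\sum_{e\in\cA}\big(1-H(X_e\mid W,X_{\cA,<e})\big)=I(X_\cA;W)\label{eq:c1}\\
&=\tau+\sum_{i}I(X_\cA;T_i\mid T_{<i})\label{eq:c2}\\
&\ge\tau+r(\cB).\label{eq:c3}
\end{align}
The reasons are these:
\begin{itemize}
\item \eqref{eq:c1} holds because conditioning does not increase entropy.
\item \eqref{eq:c2} holds because $(X_\cA,\bT)$ determines $K$, and $H(K\mid\bT)=\tau$.
\item \eqref{eq:c3} holds because $(X_\cA,T_{<i})$ determines $T_i$ when $s_i\in\cB$, and the other terms are nonnegative.
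\end{itemize}
Thus $(x,r)\in\cQ(a)$.

Now fix one outcome of the messages. For functions $F,G$ of the messages, let $\pr{F}$ be the probability that $F$ takes the value it has at this outcome, and let $\pr{F\mid G}=\pr{F,G}/\pr{G}$. These are positive rational numbers. Define
\[
\xi_e=q\,\pr{X_e\mid W,X_{<e}},\qquad \rho_j=\prod_{i:s_i=j}\pr{T_i\mid T_{<i}}^{-1}.
\]
We claim that each defining constraint of $\cQ(a)$ that is tight at $(x,r)$ is also tight at $(\log_q\xi,\log_q\rho)$.

If $x_e=0$, then $X_e$ is uniform given $(W,X_{<e})$, so $\xi_e=1$. If $x_e=1$, then $X_e$ is determined by $(W,X_{<e})$, so $\xi_e=q$. If $r_j=0$, then each transmission of client $j$ is determined by the earlier ones, so $\rho_j=1$. If $r_j=a_j$, then client $j$ makes exactly $a_j$ transmissions, each uniform given the earlier ones, so $\rho_j=q^{a_j}$.

Suppose next that \eqref{eq:cut} is tight for $\cB$; the case $\cB=[n]$ is \eqref{eq:total}. Then \eqref{eq:c1} and \eqref{eq:c3} are equalities term by term. The resulting conditional independences give
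\begin{align*}
\pr{X_e\mid W,X_{<e}}&=\pr{X_e\mid W,X_{\cA,<e}}&&\text{for }e\in\cA,\\
\pr{T_i\mid T_{<i},X_\cA}&=\pr{T_i\mid T_{<i}}&&\text{for }s_i\notin\cB.
\end{align*}
Moreover, $\pr{T_i\mid T_{<i},X_\cA}=1$ for $s_i\in\cB$. By the chain rule and Bayes' rule,
\[
\prod_{e\in\cA}\xi_e=\frac{\pr{X_\cA\mid W}}{\pr{X_\cA}}=\frac{\pr{W\mid X_\cA}}{\pr{W}}=\frac{\pr{\bT\mid X_\cA}}{q^{-\tau}\pr{\bT}}=q^\tau\prod_{j\in\cB}\rho_j .
\]
This proves the claim.

Let $v_p$ be the $p$-adic valuation on the positive rationals. It turns products into sums, and $v_p(q)=k$. Apply it to the multiplicative identities just obtained, and put $z_e=v_p(\xi_e)$ and $b_j=v_p(\rho_j)$. Then $(z,b)$ is an integer vector, and $(z,b)/k$ meets with equality every constraint that is tight at $(x,r)$. These include all constraints that are tight throughout $\cQ(a)$, and the latter define $\aff\cQ(a)$ \cite[Section 8.2]{Sch}. Hence $(z,b)\in k\cdot\aff\cQ(a)$, and Lemma \ref{lem:index} gives $\nu(a)\mid k$.
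\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Achievability}
We use the generic linear code for omniscience, as in \cite{CW,Chan11}. We include a proof because Section \ref{sec:single} needs it over the rationals.

Let $(z,b)$ be an integer point of $h\cR_\tau$, where $h$ is a positive integer. Consider matrices with $z_e$ columns for each message $e$, and with $b_j$ rows owned by each client $j$. A client \emph{holds} the columns of its messages. A matrix is \emph{admissible} if each row is supported on columns held by its owner. By \eqref{eq:total}, there are $h\tau$ more columns than rows.

\begin{lemma}\label{lem:matrix}
Over any field with more than $n+1$ elements, there is an admissible matrix $A$ of full row rank such that, for each $j$, the columns not held by client $j$ are linearly independent.
\end{lemma}
\begin{proof}
Join a row to a column if the owner of the row holds the column. A nonempty set of rows with owners $\cB$ has at most $b(\cB)\le z(\cI_\cB)$ elements and has $z(\cI_\cB)$ neighbors.

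Next take a set of columns not held by $j$. Let $\cB\ni j$ be the set of clients that hold none of them. By \eqref{eq:cut} and \eqref{eq:total}, the set has at most $z([m])-z(\cI_\cB)\le b([n]\setminus\cB)$ elements, and the right side is its number of neighbors.

Regard the permitted entries as indeterminates. By Hall's theorem, each of the $n+1$ rank conditions is implied by the nonvanishing of a minor that is a nonzero multilinear polynomial. The product of these minors has degree at most $n+1$ in each variable, so it is nonzero at some point.
\end{proof}

\begin{lemma}\label{lem:ach}
Let $\cQ(a)\ne\emptyset$. A vector-linear protocol over $\F_{p^k}$ generates $\tau$ keys within the budget $a$ in each of the following cases:
\begin{enumerate}
\item[(i)] $h\cQ(a)$ contains an integer point for some divisor $h$ of $k$ with $p^{k/h}>n+1$;
\item[(ii)] $\nu(a)\mid k$, and $k$ exceeds a threshold that does not depend on $p$.
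\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(z,b)$ be the integer point. View each message as $h$ symbols of $\mathbb K=\F_{p^{k/h}}$, and let $Y$ list the first $z_e\le h$ symbols of each message $e$. Take $A$ from Lemma \ref{lem:matrix} over $\mathbb K$. Client $j$ sends its $b_j\le ha_j$ entries of $AY$, which fit into $a_j$ transmissions. Every client can then solve for $Y$. Complete $A$ to an invertible matrix by a block $A'$ of $h\tau$ rows. Then $K=A'Y$ is uniform on $\mathbb K^{h\tau}\cong\F^\tau$ and independent of $AY$.

(ii) By Lemma \ref{lem:index}, there are consecutive positive multiples $h_1,h_2$ of $\nu(a)$ such that $h_1\cQ(a)$ and $h_2\cQ(a)$ contain integer points. Their greatest common divisor is $\nu(a)$. Thus every large multiple $k$ of $\nu(a)$ equals $d_1h_1+d_2h_2$ for some integers $d_1,d_2\ge n+1$. Split each message according to $\F_p^k=\F_p^{d_1h_1}\times\F_p^{d_2h_2}$ and apply (i) to the two parts. Concatenate the transmissions and the keys. Since the parts are independent, the combined key is uniform and secret.
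\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:converse} gives the lower bound over every field. On $\cQ(a)$ we have $r_j\le m$, so replacing $a_j$ by $\min\{a_j,m\}$ does not change the polytope. Hence only finitely many budgets matter. Choose $k_0$ beyond their thresholds in Lemmas \ref{lem:index} and \ref{lem:ach}(ii). For $k\ge k_0$, Lemma \ref{lem:ach} attains the lower bound by a vector-linear protocol, and Lemma \ref{lem:index} identifies it with $\mathsf N_k^{(\tau)}$. The least common multiple of the finitely many indices is a period.
\end{proof}

\section{Generating a Single Secret Key over a Large Field}\label{sec:single}
From now on $\tau=1$. If $k$ is small, a vector-linear protocol can split a message into only a few pieces, and over a prime field it cannot split at all. The next theorem shows that nonlinear protocols overcome this restriction as soon as each speaker has a little room to spare.

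\begin{theorem}\label{thm:large}
For every network,
\[
\min_{(x,r)\in\cR_1}\ \sum_{j}\lceil r_j\rceil\ \le\ \sS\ \le\ \min_{(x,r)\in\cR_1}\ \sum_{j:r_j>0}\big(\lfloor r_j\rfloor+1\big).
\]
The lower bound holds over every field, and the upper bound over all but finitely many fields.
\end{theorem}

The two sums differ only at clients for which $r_j$ is a positive integer. The following theorem sharpens \cite[Theorem 4]{CH}, whose examples exhibit a factor of two.

\begin{theorem}\label{thm:gain}
If a network generates a SK, then over every field
\[
\SL\le(\lceil\log_2n\rceil-1)\,\sS .
\]
For each $d\ge2$ there is a network with $n=2^d$ clients for which $\sS=1$ and $\SL=d-1$ over all sufficiently large fields. For this network, $\SV\ge(d-1)/k$ whenever $p>n$.
\end{theorem}

Thus, for each fixed $k$, the ratio $\SV/\sS$ is unbounded. This proves the conjecture in \cite[Remark 3]{CH}. By Theorem \ref{thm:main}, the advantage disappears on any fixed network once $k$ is large.

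To state our last result, define the fractional covering number
\[
L=\min\{w([m]):w\in\mathbb R^m_{\ge0},\ w(\cI_j)\ge1\text{ for all }j\},
\]
which can be computed in polynomial time.

\begin{theorem}\label{thm:complexity}
Computing $\sS$ is \textsf{NP}-hard, however the field is chosen, even if each client holds at most two messages. If a network generates a SK, then $L-1\le\sS\le8L-6$ over all sufficiently large fields.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:large}}
Encoding functions are arbitrary, so we may identify $\F$ with $\Z_q$ by any bijection. Cutting a message into digits would give pieces that are only approximately uniform, which is not enough for perfect secrecy. We obtain secrecy from a symmetry instead. Adding the same element $g$ to all messages will leave the transmissions unchanged and add $g$ to the key.

Two devices are borrowed from lattice cryptography: the gadget vector $(1,\ell,\ell^2,\dots)$ of \cite{MP}, and the use of a short public hint to turn approximate agreement into exact agreement \cite{DXL,Pei}.

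\begin{lemma}\label{lem:lattice}
Let $(x,r)\in\cR_1$ be rational, with $r\ne0$. There are positive integers $c$ and $C$ with the following property. If $q\ge2$ is coprime to $c$ and the messages are uniform on $\Z_q$, then the clients can generate a SK uniform on $\Z_q$, with each client $j$ announcing a function of its own messages that takes at most $Cq^{r_j}$ values. Clients with $r_j=0$ are silent.
\end{lemma}

\begin{proof}
\emph{The code.} Choose $h$ so that $(hx,hr)$ is integral. Take $A$ from Lemma \ref{lem:matrix} over $\mathbb Q$, scaled to have integer entries. Fix a client $j_0$ with $r_{j_0}>0$, and extend the columns not held by $j_0$ to a column basis. The remaining columns form a set $\cJ$ of size $h$, all held by $j_0$. There is a rational matrix $B$ with $h$ columns such that $AB=0$ and the rows of $B$ indexed by $\cJ$ form the identity.

Let $y^{(j)}$ denote the entries of a vector $y$ at the columns held by client $j$. The map $y\mapsto(Ay,y^{(j)})$ is injective, so there are rational matrices $P_j,Q_j$ with
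\begin{equation}\label{eq:decode}
y_\cJ=P_jAy+Q_jy^{(j)}\quad\text{for all }y.
\end{equation}
Let $c$ be a common denominator of the entries of $B$ and of all $P_j,Q_j$. Let $\beta$ be a positive integer that bounds the $\ell_1$-norm of every row of every $cP_j$. None of these choices depends on $q$.

Let $q$ be coprime to $c$, and put
\[
\ell=\lceil q^{1/h}\rceil,\qquad \delta=\frac{q}{8\ell},\qquad \gamma=(1,\ell,\dots,\ell^{h-1})^T .
\]
Note that $2\le\ell\le2q^{1/h}$. Working modulo $q$, let $\theta=c^{-1}B\gamma$. For each column $i$, belonging to message $e$, put $Y_i=\theta_iX_e$. Let $V=cY_\cJ\in\Z_q^h$, which client $j_0$ knows. By \eqref{eq:decode},
\begin{equation}\label{eq:V}
V=(cP_j)AY+(cQ_j)Y^{(j)}\quad\text{for every }j.
\end{equation}
Since $A\theta=0$ and $c\theta_\cJ=\gamma$, adding $g$ to all messages fixes $AY$ and adds $g\gamma$ to $V$.

\emph{Packing estimates.} For $v\in\Z_q^h$, let $\|v\|$ be the largest cyclic distance of an entry from $0$. Then
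\begin{equation}\label{eq:sep}
\|g\gamma\|\ge4\delta\quad\text{for every nonzero }g\in\Z_q.
\end{equation}
To see this, represent $g$ by an integer with $1\le|g|\le q/2$. Since $\ell^{h-1}\ge q/\ell$, there is a least $i\in\{0,\dots,h-1\}$ with $|g|\ell^i\ge q/(2\ell)=4\delta$. For this $i$ we have $|g|\ell^i\le q/2$, which proves \eqref{eq:sep}.

Choose a maximal set $\cU\subseteq\Z_q^h$ such that $\|u-u'-g\gamma\|\ge\delta$ for all distinct $u,u'\in\cU$ and all $g\in\Z_q$. By \eqref{eq:sep}, the $q|\cU|$ points $u+g\gamma$ are pairwise at distance at least $\delta$. Each of the $(8\ell)^h$ half-open cubes of side $\delta$ that tile $[0,q)^h$ contains at most one of them. Hence $|\cU|\le(8\ell)^h/q\le16^h$.

\emph{The protocol.} By maximality of $\cU$, there are $U\in\cU$ and $K\in\Z_q$ with
\begin{equation}\label{eq:key}
\|V-U-K\gamma\|<\delta .
\end{equation}
Take the first possible $U$ in a fixed ordering of $\cU$. By \eqref{eq:sep}, $K$ is then unique, and it is our key. Client $j_0$ announces $U$. In addition, cut $[0,q)$ into $8\beta\ell$ half-open intervals of length $\delta/\beta$. For each of its $hr_j$ rows, client $j$ announces the interval containing the corresponding entry of $AY$. It can do so because $A$ is admissible. The announcement of client $j$ takes at most
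\[
16^h(8\beta\ell)^{hr_j}\le16^h(16\beta)^{hr_j}q^{r_j}
\]
values, which gives the constant $C$.

\emph{Agreement.} In \eqref{eq:V}, client $j$ replaces each entry of $AY$ by the least integer in the announced interval. This produces $\hat V_j$ with $\|\hat V_j-V\|<\delta$. By \eqref{eq:key}, $\|\hat V_j-U-K\gamma\|<2\delta$. By \eqref{eq:sep}, no other value of $K$ satisfies this inequality, so client $j$ recovers $K$.

\emph{Secrecy.} Adding $g$ to all messages fixes $AY$. It also fixes $U$, which depends only on the coset $V+\Z_q\gamma$. It therefore fixes all announcements and replaces $K$ by $K+g$. This shift is a bijection of $\Z_q^m$. Hence, given the announcements, every key value arises from the same number of message vectors. Thus $K$ is exactly uniform and independent of the announcements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The lower bound follows from Lemma \ref{lem:converse}. For the upper bound we may assume $\cR_1\ne\emptyset$. Let $(x,r)$ attain the minimum. If $r=0$, then $x(\cI_j)\ge1=x([m])$ for all $j$. Some message is then held by every client, and $\sS=0$.

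Otherwise, put $a_j=\lfloor r_j\rfloor+1$ if $r_j>0$, and $a_j=0$ if $r_j=0$. Rational points are dense in a rational polyhedron. We may therefore perturb $(x,r)$ to a rational point of $\cR_1$, keeping $r_j=0$ where $a_j=0$ and $0<r_j<a_j$ elsewhere. By Lemma \ref{lem:lattice}, the budget $a$ suffices for all large $q$ coprime to $c$.

It remains to treat the finitely many characteristics that divide $c$. We have just shown that $a$ suffices over some prime field. Lemma \ref{lem:converse} then gives $\cQ(a)\neq\emptyset$ and $\nu(a)=1$. By Lemma \ref{lem:ach}(ii), $a$ suffices in every characteristic once $k$ is large. Only finitely many fields remain.
\end{proof}

Both bounds are attained on a single network, as the field varies.

\begin{example}\label{ex:period}
Let $d\ge2$ and $m=2d$. Client $1$ holds all messages, and each $d$-subset of $[m]$ is held by one further client. Over all sufficiently large fields,
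\[
\sS=\begin{cases}1&\text{if }d\mid k,\\2&\text{otherwise.}\end{cases}
\]
Indeed, let $a([n])\le1$ and $(x,r)\in\cQ(a)$. Then $x([m])\le2$, while every $d$-subset and its complement have weight at least $1$. All $d$-subsets therefore have weight exactly $1$, and $x_e=1/d$ for all $e$. Thus $a([n])=1$ and $d\mid\nu(a)$, and Lemma \ref{lem:converse} gives the lower bounds. For the upper bounds, apply Lemma \ref{lem:ach}(i) and Theorem \ref{thm:large} to the point with $x_e=1/d$ and $r=(1,0,\dots,0)$. The case $d=2$ is the seven-client network of \cite{CH}.
\end{example}

\subsection{Proof of Theorem \ref{thm:gain}}
The upper bound is a greedy covering argument in the manner of Wolsey \cite{Wol}. The extremal network is built from a standard integrality gap example for set cover \cite[Chapter 13]{Vaz}.

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Let $s=\sS$ and $d=\lceil\log_2n\rceil$. Lemma \ref{lem:converse} gives $(x,r)\in\cR_1$ with $x([m])\le s+1$. Summing \eqref{eq:cut} over the parts of a partition $\mathscr P$ and using \eqref{eq:total}, we obtain
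\begin{equation}\label{eq:frac}
\sum_e x_e\big(\pi(e;\mathscr P)-1\big)\ge|\mathscr P|-1 .
\end{equation}
Hence some message $e$ has $\pi(e;\mathscr P)-1\ge(|\mathscr P|-1)/(s+1)$. Start with the partition into singletons, and repeatedly select such a message and merge the parts that it meets. Each step multiplies $|\mathscr P|-1$ by at most $s/(s+1)$.

If $s=0$, one step connects all clients. If $s\ge1$, then $(s/(s+1))^s\le1/2$. After $s(d-1)$ steps we therefore have $|\mathscr P|-1\le(2^d-1)/2^{d-1}<2$, and one more step connects all clients. In both cases $\varrho_1\le s(d-1)+1$, and Theorem \ref{thm:CH} gives $\SL\le s(d-1)$.

For the construction, index the messages by the nonzero vectors $v\in\F_2^d$. Client $1$ holds all of them. For each nonzero $u\in\F_2^d$, one further client holds the $2^{d-1}$ messages with $u\cdot v=1$. Thus $n=2^d$. The point with $x_v=2^{1-d}$ and $r=(1-2^{1-d},0,\dots,0)$ lies in $\cR_1$, so $\sS\le1$ over all large fields by Theorem \ref{thm:large}.

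A set of messages that meets every client lies in no hyperplane of $\F_2^d$, so it has at least $d$ elements. Hence $\SL\ge d-1\ge1$. Together with $\SL\le(d-1)\sS$, this gives $\sS=1$ and $\SL=d-1$.

Finally, let $p>n$, and split each message into $k$ messages over $\F_p$. A vector-linear protocol with $t$ transmissions becomes a linear protocol over $\F_p$ that generates $k$ keys with $kt$ transmissions. By Theorem \ref{thm:CH}, some set $\mathcal E$ of at most $kt+k$ split messages satisfies \eqref{eq:part} with $\tau=k$. Taking $\mathscr P=\{\{j\},[n]\setminus\{j\}\}$ shows that every client holds at least $k$ members of $\mathcal E$. After any $k-1$ members are deleted, the rest still meet every client. So $|\mathcal E|\ge d+k-1$, and $t\ge(d-1)/k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complexity}}
\begin{proof}[Proof of hardness]
We reduce from \textsc{Vertex Cover}. Given a graph with at least one edge, take one message for each vertex and an additional message $0$. The clients hold the sets $\{0\}$, $\{0,u\}$ for each vertex $u$, and $\{u,v\}$ for each edge $uv$. We show that $\sS$ is the size of a minimum vertex cover. Given a cover, the transmissions $X_u-X_0$, for $u$ in the cover, generate the key $X_0$.

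Conversely, Lemma \ref{lem:converse} gives $(x,r)\in\cR_1$ such that $\cJ=\{j:r_j>0\}$ has at most $\sS$ elements. There are no nonempty sets of clients $\cB,\cB'$ with $\cJ\subseteq\cB\cup\cB'$ and $\cI_\cB\cap\cI_{\cB'}=\emptyset$, since \eqref{eq:cut} would then give $x([m])\ge r([n])+2$. It follows that $\cJ\ne\emptyset$, that the sets $\cI_j$ with $j\in\cJ$ have a connected intersection graph, and that $\cI_\cJ$ meets every client. Each set has at most two elements, so $|\cI_\cJ|\le|\cJ|+1$. Moreover $0\in\cI_\cJ$. Thus $\cI_\cJ\setminus\{0\}$ is a vertex cover of size at most $\sS$.
\end{proof}

\begin{proof}[Proof of the approximation bounds]
Lemma \ref{lem:converse} gives a vector $x$ with $x(\cI_j)\ge1$ for all $j$ and $x([m])\le\sS+1$. Hence $\sS\ge L-1$. By \eqref{eq:frac}, the messages connect all clients.

For the upper bound, let $w$ attain $L$. We choose clients $j_1,j_2,\dots$, with $j_1$ arbitrary, and put $\cA_0=\emptyset$ and $\cA_i=\cI_{j_1}\cup\dots\cup\cI_{j_i}$. Call client $j$ \emph{served} at stage $i$ if $w(\cI_j\cap\cA_i)\ge1/2$. In particular, $j_i$ is served at stage $i$. If some client is unserved at stage $i$, connectivity provides a message $e_{i+1}$ held by a served client $u_{i+1}$ and by an unserved client, which we take as $j_{i+1}$. Then $w(\cA_{i+1}\setminus\cA_i)>1/2$. Since $w(\cA_1)\ge1$, the process stops at a stage $N\le2L-1$, with all clients served.

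Define weights $y_{j,e}$, initially zero, as follows. For each $i$ and each $e\in\cA_i\setminus\cA_{i-1}$, add $2w_e$ to $y_{j_i,e}$. For each $i\ge2$, add $1$ to $y_{u_i,e_i}$. Note that $y_{j,e}>0$ only if $e\in\cI_j$. Order the clients by the stage at which they are first served, placing $j_i$ first within stage $i$. Then
\begin{equation}\label{eq:in}
\sum_{j'\text{ before }j}\ \sum_{e\in\cI_j}y_{j',e}\ge1\quad\text{for every }j\ne j_1 .
\end{equation}
For $j=j_i$ this comes from $y_{u_i,e_i}$. For any other client of stage $i$ it comes from $j_1,\dots,j_i$.

Put $x_e=\sum_jy_{j,e}$ and $r_j=\sum_ey_{j,e}-\mathbf 1\{j=j_1\}$. These are nonnegative and satisfy \eqref{eq:total}. Constraint \eqref{eq:cut} is immediate if $j_1\in\cB$, and otherwise follows from \eqref{eq:in} applied to the first client of $\cB$. So $(x,r)\in\cR_1$. We have $r([n])\le2L+N-2$, and at most $2N-1$ entries of $r$ are positive. Theorem \ref{thm:large} now gives $\sS\le2L+3N-3\le8L-6$ over all large fields.
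\end{proof}

\begin{remark}
The reduction in \cite{CH} realizes the optimum of any \textsc{Set Cover} instance on $n-1$ elements as $\SL+1$. That optimum is \textsf{NP}-hard to approximate within $(1-\epsilon)\ln n$ for every $\epsilon>0$ \cite{DS}. Unless $\mathsf P=\mathsf{NP}$, the unrestricted optimum over large fields is therefore easier to approximate than the linear one.
\end{remark}

\section{Concluding Remarks}\label{sec:end}
For every network, the number of transmissions that arbitrary protocols need to generate $\tau$ keys over $\F_{p^k}$ is given by program \eqref{eq:ILP} once $k$ is large. Vector-linear protocols are optimal in that range. For fixed $k$ and large $p$, they can lose an unbounded factor.

Two questions remain for bounded $k$ and large $p$. First, when the bounds of Theorem \ref{thm:large} differ, Lemma \ref{lem:converse} settles some networks, such as Example \ref{ex:period}, but we have no general formula. Second, Lemma \ref{lem:lattice} relies on a one-parameter shift of the messages, and we do not know whether it extends to several keys.

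\end{document}
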